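\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rot}{rot}
\def\co{\colon\thinspace}

\begin{document}
\title{A short proof of Gompf's embedding theorem for Stein handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Gompf showed that a Stein handlebody smoothly embedded in a complex surface can be isotoped to have Stein image, provided that the two complex structures on it are homotopic. A simpler proof is given, covering infinite and relative handlebodies. Eliashberg's handle-attaching lemma is not assumed, but derived for smooth disks from one Levi form estimate. No real-analytic approximation, Morse function or model handle is needed, and the homotopy hypothesis reduces to a single cohomology computation.
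\end{abstract}
\maketitle

\section{Introduction}

The topology of Stein manifolds has been understood since Eliashberg \cite{E} showed how to build them from handles, each a thin neighborhood of a totally real disk. In complex dimension 2 the required disks do not always exist. One might expect further trouble when the construction takes place inside a given complex surface, whose complex structure cannot be altered. Gompf \cite{G} showed that there is none. The most familiar form of his result is the following.

\begin{thm}\label{open}
Let $U$ be open in a complex surface. Some smooth isotopy of the inclusion ends with a Stein image precisely when the complex structure of $U$ lies in the same homotopy class of almost-complex structures as a Stein structure.
\end{thm}

The main theorem of \cite{G}, restated below as Theorem~\ref{main}, is more precise. It concerns possibly infinite handlebodies built on a possibly noncompact base, and it controls their contact structures and subhandlebodies. This is the form used in \cite{Gtop}. Theorem~\ref{open} also follows from Cieliebak and Eliashberg's passage from Weinstein to Stein structures \cite[Theorem~13.8]{CE}, but we know of no proof of the handlebody theorem other than the original. Our purpose is to give a simpler one.

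We keep Gompf's plan of treating one layer of handles at a time, along with two of his ideas. Contact structures are matched by uniqueness of tight structures on the boundaries of the handles, and Chern numbers are corrected by even twists on the 1-handles. There are four simplifications.

First, \cite{G} makes each core real-analytic and then invokes Eliashberg's lemma. We prove that lemma directly for smooth cores (Proposition~\ref{handle}). Earlier proofs reduce to a quadratic model in $\C^n$ and construct a rotationally symmetric hypersurface there \cite{E}, \cite{FK}, \cite{CE}. Our profile comes from the differential equation of Struwe used in \cite{CE}. The closest argument is that of Ge, Liu, Qian and Tang \cite[Lemma~3.1]{GLQT}, who also estimate Hessians directly and cut off Struwe's profile at a fixed radius, for real-analytic data brought to a quadratic model. The new point here is to use a plurisubharmonic defining function as a coordinate, which makes both the model and analyticity unnecessary.

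Second, we never ask a boundary to be a level set of the exhausting function. Handles can then be attached without modifying Morse functions, and a classical argument of a few lines (Proposition~\ref{stein}) replaces the double infinite induction of \cite[Proposition~7.7]{G}. Third, we compute the Chern number of a 2-handle from Bennequin's inequality for an explicit curve (Proposition~\ref{circle}), rather than by comparison with an abstractly attached Stein handle. Finally, we do not rebuild a homotopy of almost-complex structures after each layer. We examine the homotopy just once, before the 2-handles.

One point of regularity should be stated at the outset. Consecutive boundaries in a handlebody are tangent where a handle begins. To obtain contactomorphisms on all of them simultaneously, \cite{G} interpolates between these tangent hypersurfaces, and so does our last step. In neither paper does this give a map that is $C^\infty$ across the locus of tangency. Section~\ref{Statement} says exactly what is proved. Theorem~\ref{open} and the compact version \cite[Theorem~2.1]{G} do not need that step.

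Section~\ref{Back} lists the results we quote, Section~\ref{Handles} contains the complex analysis, and Section~\ref{Proof} proves the theorems. Pseudoconvexity and plurisubharmonicity are always strict, and plane fields are oriented. A {\em domain} is a closed subset that is a smooth codimension-0 submanifold with boundary. A {\em small} perturbation is one that can be taken arbitrarily small in the strong $C^r$-topology, for any given $r$.

\section{Stein handlebodies and their embeddings}\label{Statement}

We use the definitions of \cite[Section~7]{G}. A 4-dimensional {\em handlebody relative to} $W$, with indices at most 2, is a sequence $W=H_{-1}\subset H_0\subset H_1\subset H_2=H$ in which $H_k$ is the union of $H_{k-1}$ with a locally finite family of disjoint $k$-handles. Subhandlebodies contain $W$. The boundary of a $k$-handle $h$ consists of the {\em attaching region} $\partial_-h=h\cap H_{k-1}$ and of $\partial_+h=h\cap\partial H_k$. These meet in a surface that we call the {\em seam}. Corners are smoothed so that $\partial H_{k-1}$ and $\partial H_k$ are tangent to infinite order along the seams.

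\begin{de}\label{SHB}
A {\em Stein shard} is a domain with pseudoconvex boundary in a Stein manifold. A complex structure $J$ makes $H$ a {\em Stein handlebody relative to} $W$ if every $H_k$ is a Stein shard and the seam of every 2-handle $h$ is convex in $\partial H_1$, with two dividing curves. These curves must be longitudes of $\partial_-h$, and adding a left twist to them must give the framing of $h$.
\end{de}

\noindent Here $\partial H_k$ carries its field $\xi_k$ of complex tangencies. In this dimension, pseudoconvexity means exactly that this field is a positive contact structure.

\begin{thm}[{\cite[Theorem~7.9]{G}}]\label{main}
Let $(H,J)$ be a Stein handlebody relative to $W$, and let $f$ be a smooth embedding of $H$ in a complex surface $(X,J')$. Assume that $f^*J'$ and $J$ are homotopic rel $W$ as almost-complex structures. Then there is an isotopy $f_t$ of $f$, ambient when $f$ is proper, such that
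\begin{itemize}
\item[a)] $J'$ and the handles of $H$ make $f_1(H)$ a Stein handlebody relative to $f_1(W)$,
\item[b)] $f_1$ maps each $\partial H_k$ contactomorphically to its image,
\item[c)] $f_t(H')\subset f(H')$ for every $t$ and every subhandlebody $H'$, and
\item[d)] on $W$, the isotopy is small and is supported in any given neighborhood of the attaching regions.
\end{itemize}
\end{thm}

\noindent The regularity of $f_t$ is as follows. We first construct a $C^\infty$ isotopy with all of these properties, except that on the boundaries below $\partial H$ the final map may differ from a contactomorphism by a small isotopy near the seams. A last correction removes this discrepancy. The corrected isotopy is smooth off the seams, and so are its restrictions to all of $W$ and of each $\partial H_k$. Across a seam we claim only continuity. The construction in \cite{G} gives no more than this, as the closing remark explains, so we understand the theorem in this sense.

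\section{Background: tightness, convexity and totally real disks}\label{Back}

We use Gray's Theorem: a path of contact structures that is compactly supported, or sufficiently small, is induced by an isotopy. The isotopy is stationary wherever the path is, and is small if the path is small. We also quote five standard results. See \cite{Ge} for the contact topology.

\smallskip
(A) A complex manifold with an exhausting plurisubharmonic function is Stein \cite{Gr}. If a compact domain in a complex surface has pseudoconvex boundary and carries a plurisubharmonic function, then its boundary is tight \cite{Efill}.

\smallskip
(B) \cite{Gi}. A closed, oriented surface $F$ in a contact 3-manifold is {\em convex} if it has a neighborhood $F\times\R$ on which the structure is $\R$-invariant. The neighborhood can then be chosen arbitrarily thin. The {\em dividing set} is the curve along which the $\R$-direction lies in the contact planes. Convexity is generic, and both convexity and the isotopy class of the dividing set depend only on the characteristic foliation. Positive invariant structures with the same dividing set, and the same signs on its complement, differ by an $\R$-equivariant isotopy. A convex sphere in a tight manifold has connected dividing set.

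\smallskip
(C) Let $N$ be $S^3$ or $I\times S^2$ \cite{Eball}, or a solid torus whose boundary is convex and divided by two longitudes \cite{H}. Two positive tight structures on $N$ that agree near $\partial N$ are isotopic rel a neighborhood of $\partial N$.

\smallskip
(D) \cite{Eball}. A Legendrian circle bounding an embedded disk in a tight manifold satisfies Bennequin's inequality $tb+|\rot|\le-1$.

\smallskip
(E) \cite{EH}, see also \cite{N}. Let $D$ be an embedded 2-disk in a complex surface $(X,J)$, totally real along $\partial D$. Let $(\tau,n)$ be a frame of $TD|\partial D$ with $\tau$ tangent to $\partial D$. Suppose that the normal Euler number of $D$ relative to $J\tau$ is $-1$, and that the Chern number of $TX|D$ relative to $(\tau,n)$ is $0$. Then a $C^0$-small isotopy, fixed near $\partial D$, makes $D$ totally real.

\section{Pseudoconvex domains and handles}\label{Handles}

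Write $L_u(v)=-d(du\circ J)(v,Jv)$ for the Levi form of a function $u$. For a function $\chi$ of one variable,
\begin{equation}\label{chain}
L_{\chi\circ u}(v)=\chi'L_u(v)+\chi''\big(du(v)^2+du(Jv)^2\big).
\end{equation}
In arbitrary smooth coordinates, with $u''$ denoting the Hessian,
\begin{equation}\label{hess}
L_u(v)=u''(v,v)+u''(Jv,Jv)+O(|du|\,|v|^2),
\end{equation}
where the implied constant depends only on $J$ and its first derivatives.

\begin{prop}\label{stein}
Let $Y$ be a domain with pseudoconvex boundary in a complex surface $X$. Suppose that some smooth, proper $\psi\co X\to[0,\infty)$ is plurisubharmonic on $Y$. Then $Y$ is a Stein shard and $\partial Y$ is tight.
\end{prop}

\noindent In particular, the boundary of any Stein shard of this dimension is tight. Compare \cite[Proposition~7.4 and Corollary~7.8]{G}.

\begin{proof}
Push $\partial Y$ slightly outward, obtaining a domain $Y^+=\{\rho\le0\}$ that satisfies the same hypotheses and has $Y$ in its interior. Take the defining function $\rho$ to be at least $-1$. By \eqref{chain} and pseudoconvexity, $-\log(-\rho)$ is plurisubharmonic near each point of $\partial Y^+$. Its Levi form is therefore bounded below on each sublevel set of $\psi$. If $\chi$ is convex and $\chi'$ is positive and grows fast enough, $\chi\circ\psi-\log(-\rho)$ is an exhausting plurisubharmonic function on $\inter Y^+$. Thus $\inter Y^+$ is Stein.

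Any disk in $\partial Y$ lies in $\{\psi<a\}$ for some regular value $a$ of both $\psi$ and $\psi|\partial Y$. Round the corner of $Y\cap\{\psi\le a\}$, using a regularized maximum of plurisubharmonic defining functions. The resulting boundary contains the disk and is tight by (A). Hence the disk is not overtwisted.
\end{proof}

A disk $D$ with $D\cap Y=\partial D$ is {\em $J$-orthogonal} to $\partial Y$ if it is transverse to $\partial Y$ and $JTD\subset T\partial Y$ along $\partial D$.

\begin{prop}[Eliashberg's lemma]\label{handle}
Let $Y$ be a domain with pseudoconvex boundary, and let $D$ be a smooth, totally real $k$-disk that is $J$-orthogonal to $\partial Y$. Every neighborhood of $D$ contains a $k$-handle $\hat h$ with core $D$ such that $Y\cup\hat h$ has pseudoconvex boundary.
\end{prop}

\begin{proof}
For $k=0$, take a round ball in a holomorphic chart. Otherwise, extend $D$ slightly into $Y$ as a disk $\tilde D$, and let $\varphi$ be a defining function for $Y$ near $\partial D$. The 1-form $(d\varphi\circ J)|T\tilde D$ vanishes at the points of $\partial D$, so it equals $\varphi\theta$ for a smooth 1-form $\theta$. By total reality, some function $w$ vanishing on $\tilde D$ has $(dw\circ J)|T\tilde D=-\theta$. Replace $\varphi$ by $e^w\varphi$, and then by $e^{\lambda\varphi}-1$ with $\lambda$ large. Near $\partial D$, the function $\varphi$ is now plurisubharmonic and $d\varphi(JT\tilde D)=0$.

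Choose smooth tubular coordinates $(x,y)$ with $\tilde D=\{y=0\}$, in which $\varphi$ depends only on $x$. Extend $\varphi$ as a function of $x$ that is positive on $\inter D$, and put $r=|y|$. For a vector $v=(v_x,v_y)$ of Euclidean length 1, define $A\ge0$ by
$$A^2=|v_y|^2+|(Jv)_y|^2-dr(v)^2-dr(Jv)^2.$$
There are constants $c,C,t_0>0$ such that, for small $r>0$,
\begin{gather}
L_r(v)\ge A^2/r-C,\qquad |v_y|^2+|(Jv)_y|^2\ge c,\label{tube}\\
L_\varphi(v)\ge c,\qquad |d\varphi(Jv)|\le C(|v_y|+r)\qquad\text{where }0\le\varphi\le t_0.\label{foot}
\end{gather}
Indeed, \eqref{tube} follows from \eqref{hess} and total reality, and \eqref{foot} from the choice of $\varphi$. Set $\kappa=1/(4C^2)$. We claim that if $\epsilon$ is small enough, the region $r\le R(\varphi)$, for $\varphi\ge0$, is pseudoconvex along $r=R(\varphi)$ whenever
\begin{equation}\label{shape}
0<R\le\epsilon,\qquad R'\le0,\qquad RR''\le\kappa,\qquad R\text{ is constant on }[t_0,\infty).
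\end{equation}

Put $m=-R'$. Any complex line tangent to this hypersurface contains a unit vector $v$ with $d\varphi(v)=0$. Tangency gives $dr(v)=0$ and $dr(Jv)=-m\,d\varphi(Jv)$. In particular, $|v_y|\le A$. By \eqref{chain}, \eqref{tube} and \eqref{foot},
\begin{align*}
L_{r-R(\varphi)}(v)&=L_r(v)+mL_\varphi(v)-R''d\varphi(Jv)^2\\
&\ge\frac{A^2}{r}-C+cm-\frac{2\kappa C^2}{r}(A^2+r^2)
=\frac{A^2}{2r}+cm-C-\frac r2.
\end{align*}
This is positive if $cm\ge C+1$. Otherwise $m$ is bounded, and the inequality
$$c\le A^2+dr(Jv)^2\le A^2+m^2C^2(A+r)^2$$
bounds $A$ away from 0 for small $r$. The term $A^2/2r$ then dominates. This proves the claim, and we fix $\epsilon$.

It remains to choose $R$ and join the hypersurface to $\partial Y$. Let $\beta\co\R\to[0,1]$ be smooth, equal to 1 on $(-\infty,-1]$ and to 0 on $[0,\infty)$. Let $P$ solve $PP''=\kappa\beta$ with $P=1$ on $[0,\infty)$. Then $P$ is convex and nonincreasing, and $P\to\infty$ at $-\infty$. Since $(P')^2-2\kappa\log P$ is constant on $(-\infty,-1]$, we also have $P'\to-\infty$ there. For $0<\delta<\epsilon/2$, put
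$$R(t)=\delta P\big((t-t_\delta)/\delta\big),$$
with $t_\delta>0$ chosen so that $R(0)=\epsilon$. As $P$ grows faster than linearly, $t_\delta\to0$ with $\delta$. Thus \eqref{shape} holds for small $\delta$.

Over $\epsilon/2\le r\le\epsilon$, the hypersurface is a graph $\varphi=g(r)$, with $0\le g\le t_\delta$, $g'=-1/m$ and $g''=R''/m^3$. On this interval $0\le R''\le2\kappa/\epsilon$, and $m\to\infty$ uniformly as $\delta\to0$. Hence $g\to0$ in $C^2$. Multiply $g$ by a fixed cutoff function that is 1 near $\epsilon/2$ and 0 near $\epsilon$. For small $\delta$ the new graph is $C^2$-close to $\partial Y$, so it is pseudoconvex. It joins the rest of the hypersurface smoothly to $\partial Y$, enclosing the required handle.
\end{proof}

\section{Proof of the main theorem}\label{Proof}

We need two computations in contact topology. The first interprets the condition on 2-handles in Definition~\ref{SHB}.

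\begin{prop}\label{circle}
The attaching circle of a 2-handle $h$ of a Stein handlebody is isotopic in $\inter\partial_-h$ to a Legendrian circle $K$ with the following properties. The framing of $h$ is the contact framing of $K$ with a left twist added. The tangent field of $K$ extends to a nowhere zero field on $\partial h$, lying in $\xi_1$ on $\partial_-h$ and in $\xi_2$ on $\partial_+h$.
\end{prop}

\begin{proof}
By (B), a thin neighborhood of the seam in $\partial H_1$ is contactomorphic to $(\R/2\pi\Z)^2\times\R$ with the form $\sin y\,dx+\cos y\,dt$. The seam is a graph over the $xy$-torus, with dividing curves in the $x$-direction. We can assume that the part above this graph lies outside $\partial_-h$, and hence also in $\partial H_2$.

Let $K$ be the circle on which $y=0$ and $t$ is a large negative constant. It is a Legendrian longitude. Its contact framing $\partial_y$ is the framing given by the dividing curves, which proves the first property. Its tangent field is homotopic to $\partial_y$ in $\xi_1$. It thus suffices to extend $\partial_y$ across each of the two solid tori. The only obstruction is the winding of $\partial_y$ along a meridian, relative to a trivialization of the contact planes over a meridian disk.

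The meridian of either solid torus crosses each dividing curve algebraically once. For some integer $n$ and large $t_1$, it is therefore represented by the Legendrian curve
$$\gamma(y)=\big(n(y+\sin y\cos y),\ y,\ t_1+n\cos^2y\big).$$
Since $dy(\gamma')=1$, the fields $\gamma'$ and $\partial_y$ are homotopic, so the obstruction is $\rot(\gamma)$. The curve lies on a torus transverse to $\partial_t$, so its meridian disk induces the framing $\partial_t$. Its contact framing is given by $\sin y\,\partial_x+\cos y\,\partial_t$, which turns once relative to $\partial_t$. Thus $tb(\gamma)=\pm1$. Both $\partial H_1$ and $\partial H_2$ are tight, so (D) forces $\rot(\gamma)=0$.
\end{proof}

A loop $\xi^t$ of plane fields on an oriented 3-manifold $M$ defines a plane bundle over $M\times S^1$. Its Euler numbers on the tori $\gamma\times S^1$ define a class $e\in H^1(M;\Z)$, additive under concatenation of loops. This class is even, because the bundle is stably the pullback of $TM$, and $TM$ is trivial over any circle $\gamma$. The next proposition is an explicit form of Gompf's twist.

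\begin{prop}\label{twist}
Let $S$ be a 2-sphere in a tight manifold $(M,\xi)$, and let $m\in\Z$. There is an isotopy $\phi_t$ from the identity to a contactomorphism, supported near $S$, such that the class $e$ of the loop $\phi_t^*\xi$ is dual to $2m[S]$.
\end{prop}

\begin{proof}
The contact structure $\ker(dz+x\,dy-y\,dx)$ is invariant under the dilations $(\lambda x,\lambda y,\lambda^2z)$, and the equator divides the unit sphere. By (B), we may therefore work in a round shell in this $\R^3$.

For $0\le u\le1$, rotate the concentric spheres of the shell about the $z$-axis, through an angle increasing from 0 near the inner boundary to $4\pi mu$ near the outer one. Rigid rotations about this axis preserve $\xi$. Hence Gray's Theorem converts these maps, without changing them near the boundary, into a path of contactomorphisms $c_u$ starting at the identity. The map $c_1$ is the identity near the boundary. Since $\pi_1\SO(3)=\Z/2$, it is the end of a smooth isotopy $\phi_t$ supported inside the shell.

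Trivialize $\xi$ by $v=\partial_x+y\partial_z$. Follow the angle between $v$ and $c_u^*v$ continuously from $u=0$. It stays 0 on the inner boundary and reaches $\pm4\pi m$ on the outer one. Thus $\phi_1^*v$ makes $\pm2m$ turns relative to $v$ along each radial arc. Since $\phi_t^*v$ trivializes $\phi_t^*\xi$, this computes $e$. Change the sign of $m$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f$ is not proper, replace $X$ by an open subset in which $f(H)$ is closed. All isotopies will be ambient. We identify $H$ with its current image, so that $J$ and $\xi_k$ move with $H$ while $J'$ stays fixed. Let $\xi_k'$ be the field of $J'$-complex tangencies of $\partial H_k$. Since $W$ is a Stein shard on which $J=J'$, there is a proper $\psi\co X\to[0,\infty)$ that is plurisubharmonic on $W$. From now on, plurisubharmonicity, pseudoconvexity and total reality refer to $J'$.

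\smallskip
{\em Step 1: Making room.} We first arrange that
\begin{itemize}
\item[$(*)$] every subhandlebody $H'$ lies in its original position $f(H')$, and each point of $H'$ that belongs to a handle of $H$ lies in $\inter f(H')$.
\end{itemize}
All boundaries of subhandlebodies through a given point have the same cooriented tangent space there. A partition of unity thus gives a small vector field, supported near the handles, that is strictly inward or zero at each point of these boundaries. We make it strictly inward throughout a fixed neighborhood of the handles. Its flow achieves $(*)$ and changes $\xi'_{-1}$ only slightly.

By Gray's Theorem, a small isotopy of $\partial W$ restores $\xi_{-1}=\xi'_{-1}$. Extend it to a small isotopy of $W$, and damp it out across a thin exterior collar. The points of handles that it moves stay near the attaching regions and inside $\inter f(W)$, so $(*)$ persists.

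Steps 2 and 3 use only two kinds of isotopies. A {\em small move} is a small isotopy supported close to the handles. A {\em large move} at a $k$-handle $h$ is any isotopy with compact support in a thin neighborhood of $h-H_{k-1}$. We choose this neighborhood to miss all subhandlebodies omitting $h$, and to lie in $\inter f(H')$ for all $H'$ containing $h$, as $(*)$ permits. Both kinds preserve $(*)$, and large moves fix $H_{k-1}$. Thus (c) and (d) will hold automatically. Handles of the same index are treated simultaneously, in disjoint, locally finite neighborhoods.

\smallskip
{\em Step 2: Adding a layer.} Say that {\em stage $k$ is complete} if $\psi$ is plurisubharmonic on $H_k$, if $\xi_k'=\xi_k$, and if $\xi_j'$ is a small perturbation of $\xi_j$ for $j<k$. These boundaries are then all pseudoconvex. Stage $-1$ is complete by Step~1. Suppose that stage $k-1$ is complete, and that the core of each $k$-handle $h$ is isotopic in $(h,\partial_-h)$ to a totally real disk $D$ that is $J'$-orthogonal to $\partial H_{k-1}$. We complete stage $k$.

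Let $r$ be the distance to $D$. Choose a bump function $\beta\ge0$ supported near $D$ and away from $H_{k-1}$, equal to 1 at the points of $D$ where $\psi$ is not plurisubharmonic. Along $D$ we have $L_{\beta r^2}=\beta L_{r^2}$, and $L_{r^2}$ is positive by total reality. After adding a large multiple of $\beta r^2$, we can assume that $\psi$ is plurisubharmonic near $H_{k-1}\cup D$. It is still proper.

Proposition~\ref{handle} gives a handle $\hat h\subset h$ around $D$ on which $\psi$ is plurisubharmonic. Its attaching region is smaller than $\partial_-h$, so we add a thin skin. That is, we raise $\partial H_{k-1}$ into $h$ over $\inter\partial_-h$, carrying the foot of $\hat h$ along, so that it coincides with $\partial_+h$ near the seam. Since $\partial_-h$ and $\partial_+h$ are tangent to infinite order, this perturbation can be small, and it then preserves pseudoconvexity. Beyond the skin, $h$ and $\hat h$ are tubular neighborhoods of isotopic disks. An isotopy between them, damped out inside the skin, is a large move. After it, $\partial H_k$ is pseudoconvex and $\psi$ is plurisubharmonic on $H_k$. By Proposition~\ref{stein}, both $\xi_k$ and $\xi_k'$ are tight.

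Choose contact forms for $\xi_k$ and $\xi'_k$ that agree on $\partial H_k\cap\partial H_{k-1}$. They agree to infinite order along the seams. Splicing one into the other in a narrow neighborhood of the seams is therefore a small perturbation. By Gray's Theorem, a small move preserving $H_k$ makes the structures agree near the seams as well. This is the only move in this step that disturbs the lower boundaries.

Now $\partial_+h$ is $S^3$, $I\times S^2$ or a solid torus. In the last case, its boundary has the same characteristic foliation in $\partial H_2$ as in $\partial H_1$. It is thus convex, with two dividing curves. Each of these crosses the meridian once, since the meridian is the framing curve of $h$. In all cases, (C) gives an isotopy supported in $\inter\partial_+h$ that carries $\xi_k$ to $\xi_k'$. Extended across a thin bicollar, it is a large move completing stage $k$.

\smallskip
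{\em Step 3: Finding the cores.} Points and arcs are totally real, and an arc becomes $J'$-orthogonal once its directions at the endpoints are suitably chosen. Thus we can complete stages 0 and 1.

The given homotopy, followed by the pullbacks of $J'$ under the isotopy made so far, is a path $J_t$ from $J$ to $J'$ on $H$. Since $\xi_1=\xi_1'$, the $J_t$-complex tangencies of $\partial H_1$ form a loop $\xi^t$, with an even class $e\in H^1(\partial H_1;\Z)$. This class vanishes on $\partial H_1\cap\partial W$, where the loop is small. It also vanishes on the rest of $\partial H_1\cap\partial H_0$, whose components are simply connected. By the exact sequence of the pair $(\partial H_1,\partial H_1\cap\partial H_0)$, the class $e/2$ is dual to a locally finite integer combination of the belt spheres of the 1-handles. Apply Proposition~\ref{twist} to these spheres, extending its isotopies to large moves that preserve $H_1$. Stage 1 remains complete, and we can arrange that $e=0$.

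For a 2-handle $h$, take $K$ from Proposition~\ref{circle}, with tangent field $\tau$. It is Legendrian for $\xi_1'=\xi_1$, so we can choose a core $D$ with boundary $K$ that is $J'$-orthogonal to $\partial H_1$. The field $J'\tau$ gives the contact framing, so the normal Euler number in (E) is $-1$.

Let $c(J)$ and $c(J')$ be the Chern numbers on $D$ relative to $(\tau,n)$, with $n$ pointing out of $H_1$. Extend $n$ continuously over $\partial h$, pointing out of $H_1$ on $\partial_-h$ and out of $H_2$ on $\partial_+h$. Proposition~\ref{circle} then extends $\tau\wedge n$ to a nowhere zero section of $\det(TH,J)$ over $\partial h\cong S^3$, and hence over $h$. Thus $c(J)=0$. Wedging with $n$ identifies $\xi^t$ with $\det(TH,J_t)$ along $K$. The latter bundles form a line bundle over $D\times I$, which has degree 0 on $\partial(D\times I)$. Therefore
$$c(J')=c(J)\pm\langle e,K\rangle=0.$$
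By (E) we can make $D$ totally real, and Step~2 completes stage 2.

Every $H_k$ is now a Stein shard for $J'$, by Proposition~\ref{stein}. The seam of each 2-handle lies in $\partial H_2$, so it has the same characteristic foliation for $J'$ as for $J$. This proves (a), and completes the $C^\infty$ isotopy described after the statement of the theorem.

\smallskip
{\em Step 4: Correcting near the seams.} Do the following for $k=1$, and then for $k=0$. Since $\xi_{k+1}=\xi'_{k+1}$, the nearby structures $\xi_k$ and $\xi_k'$ agree outside the attaching regions of the $(k+1)$-handles. Gray's Theorem identifies them by the flow of a small time-dependent vector field on $\partial H_k$, supported in these regions.

Extend this field to a small smooth field on $X$, supported nearby. Then damp it out on the outer side of $\partial H_k$ by a factor $\beta(s/b)$. Here $s\ge0$ is a collar coordinate, and $\beta$ is 1 near 0 and vanishes on $[\frac12,\infty]$. The function $b\ge0$ on $\partial H_k$ is positive exactly on the interiors of the attaching regions, over which its graph lies in the handles. The resulting field is smooth on $H_k$ and off the seams. Near a seam it is bounded by a multiple of the distance to the seam, so its flow is continuous there. The flow fixes $\partial H_{k+1}$ and everything outside $H_{k+1}$, and is a small isotopy on $H_k$. It therefore preserves (a), (c) and (d), and makes $\xi_k=\xi'_k$. Since $\partial W\subset\partial H_0$, this proves (b).
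\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
We follow the deduction in \cite{G}. An isotopy induces a homotopy of complex structures, so the condition is necessary. Conversely, every Stein surface is diffeomorphic to the interior of a Stein handlebody $H$ with $W=\emptyset$, preserving the homotopy class of the complex structure \cite[Lemma~A.2]{Gsurvey}. Identify $U$ with $\inter H$ in this way, and push $H$ into $U$ along a collar. Apply the smooth isotopy of Steps 1--3. The interior of the image is Stein, by the first paragraph of the proof of Proposition~\ref{stein} with $Y$ in place of $Y^+$.
\end{proof}

\begin{remark}
In general, no small smooth isotopy can replace Step~4. Near the seam of a 1-handle, let $\partial H_0=\{s=0\}$, and let $\partial H_1$ be the graph of $b=e^{-1/\sigma}$ for $\sigma>0$. Suppose that smooth structures $J$ and $J'$ induce the same contact structure on each of these hypersurfaces. Then $\eta\wedge\eta J\wedge\eta J'$ vanishes for $\eta=ds$ on the first, and for $\eta=ds-b'd\sigma$ on the second. Subtract, divide by $b'$, and let $\sigma\to0$. Since $b/b'\to0$, we find along the seam that
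$$d\sigma\circ(J'-\lambda J-\mu)=0\ \text{ on }\xi_0,\qquad\text{where } ds\circ J'=\lambda\,ds\circ J+\mu\,ds,\quad\lambda>0.$$
A generic sphere has a nondegenerate singular point $p$ of its characteristic foliation, and near such a point of the seam $d\sigma|\xi_0$ takes every direction. Thus $J'=\lambda J+\mu$ on $\xi_0$ at $p$, which forces $J'=J$ on that plane. But the contactomorphism that (C) provides on the boundary of a 0-handle need not be close to complex linear at $p$. Both here and in \cite{G}, it is afterward changed only by small isotopies.
\end{remark}

\end{document}
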